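\documentclass[11pt,aps,amssymb,amsmath,nofootinbib]{revtex4}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\title{Asymptotic Completeness, Exact Instability Rates and Born Probabilities in Smilansky's Model.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle on a circle or in a box is coupled by point interactions to $N$ harmonic oscillators, with couplings $\alpha_j$ larger than the frequencies $\omega_j$. Singular continuous spectrum is proven to be absent. For generic parameters the only bound states are those that do not feel the interaction. Every state orthogonal to the bound states splits, in norm, into $N$ explicit branches. In the $j$-th branch the particle collapses onto the $j$-th interaction point, and the energy of the $j$-th oscillator grows at the exact rate $2(\alpha_j^2-\omega_j^2)^{1/2}$, with an explicit limit law. In a high-frequency limit, followed by refinement of the array of oscillators, the weights of the branches converge to the Born distribution of the initial position.
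\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Background: spectrum and dynamics above threshold.}
Smilansky \cite{Sm} proposed to model irreversibility by attaching a particle to an oscillator of frequency $\omega$ through the potential $\alpha q\,\delta(x)$. Solomyak \cite{So} and Naboko and Solomyak \cite{NS} analysed the model on the line by reduction to a three-term recurrence. They showed that for $\alpha>\omega$ the absolutely continuous ({\it ac}) spectrum fills $\RM$. Whether singular continuous spectrum occurs was left open in \cite{NS}. Evans and Solomyak \cite{ES} treated two oscillators on the line, by a trace-class comparison with a decoupled system. Later spectral work concerns regular potentials \cite{BE}, resonances \cite{ELT} and general contact interactions \cite{EL}.

The closest predecessor of this paper is Guarneri's study \cite{G1} of the dynamics on a circle. For one oscillator and an initial state in the {\it ac} subspace, he proved that the time-averaged oscillator energy grows at least exponentially, at an unspecified rate, and that the distribution of the particle tends to a $\delta$-function. He extended the collapse to $N$ oscillators, assuming existence and completeness of certain wave operators. Pure absolute continuity remained unproven. On heuristic grounds he also proposed that the long-time motion is that of an inverted oscillator, that the rate is $2\sqrt{\alpha^2-\omega^2}$, and that some limit of the model might yield an ideal position measurement. In a sequel \cite{G2} he gave a dynamical proof of existence of wave operators for variants of the model, and analysed a classical version.

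\subsection{Outline.}
These questions are settled here for any finite number of oscillators, not necessarily identical, with $\alpha_j>\omega_j$.

Proposition \ref{spec} excludes singular continuous spectrum and describes the bound states. It applies on the line too, so it answers the question in \cite{NS} above threshold. Proposition \ref{asy} gives the long-time form of every solution of the Schr\"odinger equation. Corollary \ref{law} and Proposition \ref{mean} replace the exponential lower bound of \cite{G1} by a limit law and by exact asymptotics of the mean energy, with no time average. Proposition \ref{born} and Corollary \ref{ideal} establish the limit of ideal measurement. Proofs are collected in Section \ref{notes}.

The main tool is a pair of inequalities for the recurrence of \cite{NS}, which are uniform in the excitation of all the other oscillators (Lemma \ref{mult}). They combine quadratic identities of the Dombrowski--Nevai type \cite{DN} with weights in the spirit of Froese and Herbst \cite{FH}. They enter a compactness argument of the kind familiar from limiting absorption \cite{Ag}.

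The form of the asymptotic states is due to \cite{G1}, and no priority over \cite{G2} is claimed for the scattering description of a single oscillator. The transverse phase used in Note \ref{nasy} appears, to first order, in the Weyl sequences of \cite{BE}. Dilation asymptotics for repulsive quadratic potentials are well known \cite{BCHM}, and trace-class decoupling of the oscillators follows \cite{ES}.

\section{Multi-oscillator model.}
\subsection{Levels and matching conditions.}
Let $X$ be a circle, or a bounded interval with Dirichlet ends. Distinct interior points $O_1,\dots,O_N$ cut $X$ into {\it cells}, the shortest of which has length $\ell$. In $\HH=L^2(X)\otimes L^2(\RM^N)$ consider
\begin{equation}
H=H_0+\sum_{j=1}^N\alpha_jq_j\,\delta(x-O_j),\qquad H_0=-\tfrac12\partial_x^2+K,\qquad K=\sum_{j=1}^Nh_j,
\end{equation}
where $h_j=\frac12(-\partial_{q_j}^2+\omega_j^2q_j^2)$. Throughout, $\alpha_j>\omega_j>0$, and
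$$
\kappa_j=\sqrt{\alpha_j^2-\omega_j^2},\qquad \theta_j=\omega_j/\alpha_j,\qquad b_j=\alpha_j/\sqrt{2\omega_j}.
$$
The eigenfunctions of $K$ are products $\Omega_n$ of Hermite functions, with energies $e_n=\sum_j\omega_j(n_j+\frac12)$. The index $n\in\NM_0^N$ is called a {\it level}; $|n|=\sum_jn_j$, and $1_j$ is the $j$-th unit vector. Write
$$
\psi=\sum_n\psi_n(x)\Omega_n(q),\qquad u_n^j=\psi_n(O_j),\qquad |u_n|^2=\sum_j|u_n^j|^2 .
$$
The domain $D(H)$ is the one used in \cite{NS,ES,G1}. Each $\psi_n$ is continuous, obeys the boundary conditions, and is of class $H^2$ on each cell. The jumps of its derivative satisfy
\begin{equation}\label{match}
\tfrac12[\psi_n'](O_j)=b_j\bigl(\sqrt{n_j+1}\;u^j_{n+1_j}+\sqrt{n_j}\;u^j_{n-1_j}\bigr).
\end{equation}
Finally, the functions $(H\psi)_n=-\frac12\psi_n''+e_n\psi_n$, computed cell by cell, define a vector of $\HH$. Self-adjointness is checked in Note \ref{nprel}.

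Scalar products are antilinear on the left. The notations $\psi(t)=e^{-iHt}\psi$ and $\langle B\rangle_t=(\psi(t),B\psi(t))$ are used. The pure point and {\it ac} subspaces are $\HH_{pp}$ and $\HH_{ac}$, and $P_{pp}$ projects on the former.

\subsection{Spectrum.}
Let $\Lambda$ be the set of Dirichlet eigenvalues of $-\frac12\partial_x^2$ on the cells, and let ${\cal E}=\{e_n+\lambda:\ n\in\NM_0^N,\ \lambda\in\Lambda\}$. This set has no finite accumulation point. Let $\HH_0$ be the closed span of the products $\varphi\otimes\Omega_n$ in which $\varphi$ is an eigenfunction of the free particle on $X$ that vanishes at every $O_j$. Such states do not feel the interaction, so $\HH_0\subset\HH_{pp}$.

\begin{proposi}\label{spec}
(i) $H$ has no singular continuous spectrum.

(ii) Every eigenvalue $E$ lies in $\cal E$, and its eigenfunctions have $\psi_n=0$ whenever $e_n\ge E$.

(iii) Suppose that no positive difference $e_n-e_m$ equals $\lambda-\lambda'$, with $\lambda$ an eigenvalue of the free particle on $X$ and $\lambda'\in\Lambda$. Let all couplings be multiplied by $\tau\geq1$. Then $\HH_{pp}=\HH_0$ for all but countably many $\tau$.

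Parts (i) and (ii) also hold for $X=\RM$, with $\Lambda$ defined by the bounded cells.
\end{proposi}
The proof is in Note \ref{nspec}. For one oscillator on the line $\Lambda$ is empty, so the spectrum is purely {\it ac}.

The hypothesis of (iii) holds for almost all frequencies, and also for almost all values of a common frequency. Moreover $\HH_0=\{0\}$ as soon as two cells have incommensurable lengths. For $N\ge2$ the spectrum is therefore generically purely {\it ac}.

Some hypothesis is needed in (iii). On the circle $|x|\le\pi$, with $N=1$, $O_1=0$ and $\omega=3/8$, the function $\cos x\;\Omega_0+2b_1\sin(|x|/2)\,\Omega_1$ satisfies (\ref{match}). It is an even eigenfunction, of energy $11/16$, for every $\alpha$.

\subsection{Band dynamics: exact asymptotics.}
Choose smooth functions $0\le\chi_j\le1$, equal to $1$ near $O_j$ and supported in small disjoint arcs. For fixed $j$ let $r=-q_j$, let $q'$ denote the other oscillator coordinates, and let $K_j'=K-h_j$. For $f\in L^2(\RM_+\times\RM^{N-1})$ define
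\begin{equation}\label{U}
(U_j(t)f)(x,q)=\chi_j(x)\,\sqrt{\alpha_jr}\;e^{-\alpha_jr|x-O_j|}\;e^{i\kappa_jr^2/2}\;e^{-\kappa_jt/2}\,\bigl(e^{-itK_j'}f\bigr)(e^{-\kappa_jt}r,q')
\end{equation}
for $r>0$, and $U_j(t)f=0$ for $r\le0$. Here the particle occupies the bound state of the $j$-th well, the $j$-th oscillator runs down an inverted parabola, and the other oscillators move freely.

\begin{proposi}\label{asy}
The strong limits $W_j=\lim_{t\to+\infty}e^{iHt}U_j(t)$ exist and are isometric. Their ranges reduce $H$ and are mutually orthogonal, and their sum is $\HH_{pp}^\perp$. Thus for every $\psi\in\HH$, with $f_j=W_j^*\psi$,
\begin{equation}\label{main}
\lim_{t\to+\infty}\Bigl\|\psi(t)-e^{-iHt}P_{pp}\psi-\sum_{j=1}^NU_j(t)f_j\Bigr\|=0 .
\end{equation}
\end{proposi}
The proof is in Note \ref{nasy}. Complex conjugation gives the corresponding result for $t\to-\infty$.

\subsection{Growth of the energy.}
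For $\|\psi\|=1$ set
$$
\nu_j(dr)=\Bigl(\int|f_j(r,q')|^2dq'\Bigr)dr,\qquad \gamma_j=\gamma_j(\psi)=\|f_j\|^2 .
$$
By Proposition \ref{asy}, $\sum_j\gamma_j=1-\|P_{pp}\psi\|^2$.

\begin{coro}\label{law}
Let $r$ have the law $\nu_j+(1-\gamma_j)\delta_0$. As $t\to+\infty$, the distributions of $e^{-\kappa_jt}q_j$ and of $e^{-2\kappa_jt}h_j$ in the state $\psi(t)$ converge weakly to those of $-r$ and of $\frac12\alpha_j^2r^2$, respectively. In particular,
\begin{equation}\label{fatou}
\liminf_{t\to+\infty}e^{-2\kappa_jt}\langle h_j\rangle_t\ \ge\ \tfrac12\alpha_j^2\int r^2\nu_j(dr),
\end{equation}
and the right-hand side is positive whenever $\gamma_j>0$.
\end{coro}

\begin{proposi}\label{mean}
Let $\kappa=\max_j\kappa_j$, and let $\psi\in D(H_0^{1/2})$ be normalized. Then $\langle K\rangle_t\le Ce^{2\kappa t}\|H_0^{1/2}\psi\|^2$ for $t\ge0$. For each $j$ with $\kappa_j=\kappa$,
\begin{equation}\label{meanlim}
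\lim_{t\to+\infty}e^{-2\kappa t}\langle h_j\rangle_t=\tfrac12\alpha_j^2\int r^2\nu_j(dr)<\infty .
\end{equation}
\end{proposi}
The proofs are in Notes \ref{nlaw} and \ref{nmean}. For identical oscillators, which is the setting of \cite{G1}, every $\psi\in D(H_0^{1/2})$ outside $\HH_{pp}$ therefore satisfies
$$
\langle K\rangle_t\sim C_\psi\,e^{2t\sqrt{\alpha^2-\omega^2}},\qquad 0<C_\psi<\infty .
$$

\section{Collapse of wave packets.}
\subsection{Capture by the oscillators.}
Let $\psi\perp\HH_{pp}$ be normalized. By (\ref{U}) and (\ref{main}), the distribution of the particle converges weakly to $\sum_j\gamma_j\delta_{O_j}$. The same formulae give the shape of each peak: on the support of $\chi_j$, the density of $\xi=e^{\kappa_jt}(x-O_j)$ converges in $L^1$ to
$$
\int\alpha_jr\,e^{-2\alpha_jr|\xi|}\,\nu_j(dr).
$$
Under the generic conditions that follow Proposition \ref{spec}, every initial state collapses in this way.

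Proposition \ref{asy} applies also to each box obtained by inserting Dirichlet walls between the points $O_j$, with the same $U_j(t)$. Composing the two sets of operators $W_j$ shows that the wave operators assumed in \cite{G1} exist and are complete.

\subsection{The limit of ideal measurement.}
Let $X$ be a circle, with $N\ge2$ points $O_j$ in cyclic order. Let the oscillators be identical, with coupling $s^2\alpha$ and frequency $s^2\omega$, where $\alpha>\omega$ are fixed. They start in their ground state $\Omega_0$.

\begin{proposi}\label{born}
Suppose that the cell lengths are pairwise incommensurable. Then for every normalized $\varphi\in L^2(X)$,
\begin{equation}\label{half}
\lim_{s\to\infty}\gamma_j(\varphi\otimes\Omega_0)=\frac12\int_{O_{j-1}}^{O_{j+1}}|\varphi(x)|^2dx ,
\end{equation}
where the integral extends over the two cells adjacent to $O_j$.
\end{proposi}

\begin{coro}\label{ideal}
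Take any sequence of such arrays with mesh tending to zero. One can choose $s$ for each array so that, for every normalized $\varphi$, the measures $\sum_j\gamma_j(\varphi\otimes\Omega_0)\,\delta_{O_j}$ converge weakly to $|\varphi(x)|^2dx$.
\end{coro}
Both are proven in Note \ref{nborn}. The mechanism is that each oscillator acts on the ground level as an absorbing point interaction with strength of order $s$. A strong absorber mostly reflects, as observed by Allcock \cite{Al}. The particle thus stays in its initial cell until it is captured at one of the two ends.

\section{Concluding Remarks.}
Above threshold, the long-time behaviour of the confined model is fully described by (\ref{main}). Couplings $\alpha_j\le\omega_j$ are not treated, and on the line only the spectral statements are proven. For an oscillator with $\kappa_j<\kappa$ the limit law is exact, but its mean energy at the scale $e^{2\kappa_jt}$ is only bounded from below. In Corollary \ref{ideal} no estimate is given of how large $s$ must be. The particular scaling $\alpha,\omega\propto N$ suggested in \cite{G1} remains undecided.

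\section{Notes, and proofs.}\label{notes}

\subsection{Self-adjointness and interior regularity.}\label{nprel}
In this Note the couplings are arbitrary real numbers. On each cell $\psi_n''=2(e_n\psi_n-(H\psi)_n)$, so the one-dimensional interpolation inequalities give, for $\psi\in D(H)$,
\begin{equation}\label{cell}
e_n^{-1/2}|u_n|^2+e_n^{-1}\|\psi_n'\|^2\le C\bigl(\|\psi_n\|^2+e_n^{-2}\|(H\psi)_n\|^2\bigr).
\end{equation}
The constant depends on $X$ only through a lower bound for $\ell$. If $F$ is real and vanishes for large arguments, integration by parts and (\ref{match}) give
\begin{equation}\label{green}
\im(F(K)\psi,H\psi)=\sum_{j,n}b_j\sqrt{n_j+1}\,\bigl(F(e_n)-F(e_n+\omega_j)\bigr)\im\bigl(\overline{u_n^j}\,u^j_{n+1_j}\bigr).
\end{equation}
Take $F(e)=F_1(e/R)$, with $F_1$ a smooth cut-off equal to $1$ near $0$. The right-hand side is then bounded by a tail of the convergent series $C\sum e_n^{-1/2}|u_n|^2$. Letting $R\to\infty$ shows that $H$ is symmetric.

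The compression $H^{(R)}$ of $H$ to the levels $|n|\le R$ is a finite system with point interactions, hence self-adjoint. For $\im z\ne0$ and $\zeta\in\HH$, solve $(H^{(R)}-z)\psi^{(R)}=\zeta$ on those levels. Then $\|\psi^{(R)}\|\le\|\zeta\|/|\im z|$, and each component is bounded in $H^2$ of each cell. A weak limit point lies in $D(H)$ and solves $(H-z)\psi=\zeta$. Hence $H$ is self-adjoint. All of this holds for $X=\RM$ as well.

\begin{lemma}\label{trace}
Let $X$ be compact, and let $P$ be the spectral projection of $H$ on a bounded interval. Let $\vartheta(x)$ be real and smooth, zero near every $O_j$, and constant near each end of $X$. Then $\vartheta P$ and $\partial_x\vartheta'P$ are trace class.
\end{lemma}
{\it Proof}: for $\psi\in D(H)$,
$$
\|H_0^{1/2}\vartheta\psi\|^2=\re(\vartheta^2\psi,H\psi)+\tfrac12\|\vartheta'\psi\|^2,\qquad
H_0\vartheta\psi=\vartheta H\psi-\partial_x(\vartheta'\psi)+\tfrac12\vartheta''\psi .
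$$
By the first identity, $H_0^{k/2}\vartheta P$ is bounded for $k=1$ and all such $\vartheta$. The second identity raises $k$ by one, because $\vartheta'$ and $\vartheta''$ are again admissible and have compact support inside the cells. Since $H_0^{-k}$ is trace class for large $k$, the claim follows. $\Box$

\subsection{Two inequalities for a recurrence.}
Fix $0<\theta<\beta<1$ and $A\ge0$. For $a\ge-A$ and $m\in\NM_0$ let $\delta_m=\sqrt{\max(m+a,0)}$ and
$$
(\JJ u)_m=\sqrt{m+1}\,u_{m+1}+\sqrt m\,u_{m-1}+2\theta\delta_mu_m .
$$
For $L\ge1$ let $c_m=\max\{1,\beta+L/\sqrt{m+1}\}$. Put $\rho_m=1$ where $c_m=1$, and define the remaining $\rho_m$ backwards by $\rho_m=2c_m-1/\rho_{m+1}$. Then $1\le2c_m-1\le\rho_m\le2c_m$. The weights $w_0=1$, $w_m=\rho_1\cdots\rho_m$ do not depend on $a$. They are bounded for fixed $L$, and $w_m\asymp L^m$ as $L\to\infty$ for fixed $m$.

\begin{lemma}\label{mult}
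There are $\delta_*$ and $C$, depending only on $\theta,\beta,A$, such that the following hold for sequences $u$ that vanish wherever $\delta_m<\delta_*$.

(a) If $\sum|u_m|^2<\infty$, then
$$\sum w_m^2|u_m|^2\le C\sum\delta_m^2w_m^2|(\JJ u)_m|^2 .$$

(b) Let $S\ge1$ and $M_m=(1+\delta_m/S)^{-1}$. If $\sum|u_m|^2/\sqrt{m+1}<\infty$ and $\JJ u=g+k$, then
$$\sum M_m^2|u_m|^2\le C\sum\delta_m^2|g_m|^2+CS\sum|k_m|\bigl(|u_{m-1}|+|u_{m+1}|\bigr).$$
\end{lemma}
{\it Proof}: in case (a) put $M_m=1$, and in case (b) put $w_m=\rho_m=c_m=1$. Let
$$v_m=w_mu_m,\qquad v_m^+=\sqrt{m+1}\,v_{m+1},\qquad v_m^-=\sqrt m\,v_{m-1},\qquad \sigma_m=\tfrac12(\rho_m-\rho_{m+1}^{-1})\ge0 .$$
Since $c_m=\frac12(\rho_m+\rho_{m+1}^{-1})$,
$$
w_m(\JJ u)_m=c_m(v_m^-+v_m^+)+\sigma_m(v_m^--v_m^+)+2\theta\delta_mv_m .
$$
Multiply by $M_m\overline{(v_m^--v_m^+)}$, take real parts and sum over $m$. The first term gives $\sum M_mc_m(|v_m^-|^2-|v_m^+|^2)$. The second is nonnegative. The third gives $2\theta\sum D_m\sqrt{m+1}\,\re(v_{m+1}\bar v_m)$, where
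$$
D_m=\delta_{m+1}M_{m+1}-\delta_mM_m=M_mM_{m+1}(\delta_{m+1}-\delta_m)\geq0 .
$$
Stopping the sums at $m$ leaves boundary terms $O(mM_m(|v_m|^2+|v_{m+1}|^2))$. Under either summability hypothesis these tend to zero along a subsequence. Also $\sqrt{m+1}\le C\delta_m$ in the relevant range. Therefore
\begin{equation}\label{key}
\sum\Gamma_m|v_m|^2\le C\sum M_m\delta_mw_m|(\JJ u)_m|\bigl(|v_{m-1}|+|v_{m+1}|\bigr),
\end{equation}
with
$$
\Gamma_m=(m+1)M_{m+1}c_{m+1}-mM_{m-1}c_{m-1}-\theta\bigl(\sqrt{m+1}\,D_m+\sqrt m\,D_{m-1}\bigr).
$$
One has $m\le\delta_m^2+A$, $\delta_{m+1}-\delta_m=(\delta_{m+1}+\delta_m)^{-1}$ and $M_{m\pm1}/M_m=1+O(\delta_m^{-2})$. So the last bracket is at most $M_m^2(1+O(\delta_m^{-2}))$, uniformly in $a$ and $S$.

In case (a), $(m+1)c_{m+1}-mc_{m-1}\ge1$ if $m=0$ or $c_{m-1}=1$. Otherwise it is at least
$$
\beta+L\Bigl(\frac{m+1}{\sqrt{m+2}}-\sqrt m\Bigr)\ge\beta .
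$$
In case (b), using $\delta_{m+1}-\delta_{m-1}\le1/\delta_{m-1}$,
\begin{align*}
(m+1)M_{m+1}-mM_{m-1}&=M_{m+1}M_{m-1}\Bigl(1+\frac{\delta_{m-1}-m(\delta_{m+1}-\delta_{m-1})}S\Bigr)\\
&\ge M_{m+1}M_{m-1}\Bigl(1-\frac{A+1}{\delta_{m-1}}\Bigr).
\end{align*}
In both cases $\Gamma_m\ge\frac12(\beta-\theta)M_m^2$ when $\delta_m\geq\delta_*$, if $\delta_*$ is large. Now apply the Cauchy--Schwarz inequality in (\ref{key}), except for the term with $k$, where $M_m\delta_m\le S$ is used. $\Box$

\subsection{Estimates on high levels.}
Here $X=\RM$ is allowed. Let $z=E+i\epsilon$, with $E$ in a bounded set and $0\le\epsilon\le1$. Constants depend on $X$ only through a lower bound for $\ell$.

Suppose that $((H-z)\psi)_n=0$ and $e_n-E\ge\frac12\min_j\omega_j$. On a cell, $\psi_n$ is a combination of $e^{\pm dx}$, where $d=\sqrt{2(e_n-z)}$ and $\re d>0$. Hence
$$\tfrac12[\psi_n'](O_j)=-d\,u_n^j+O\bigl(|d|e^{-\ell\re d}|u_n|\bigr),$$
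and (\ref{match}) becomes
\begin{equation}\label{rec}
\sqrt{n_j+1}\,u^j_{n+1_j}+\sqrt{n_j}\,u^j_{n-1_j}+2\theta_j\sqrt{(e_n-z)/\omega_j}\;u_n^j=g_n^j,\qquad |g_n^j|\le Ce^{-c\ell\sqrt{|n|}}|u_n| .
\end{equation}
Call a {\it $j$-line} a set of levels on which only $m=n_j$ varies. On a $j$-line, (\ref{rec}) reads $\JJ u^j=g+k$, with
$$\delta_m^2=(e_n-E)/\omega_j\asymp|n|,\qquad |k_m|\le C\epsilon|u_n^j|/\delta_m .$$
The parameter $a$ varies from line to line, but $a\ge-|E|/\omega_j$. So Lemma \ref{mult} applies to all lines with the same constants. Fix one $\beta\in(\max_j\theta_j,1)$, and set
$$T^2=\sum_{|n|\le R}|u_n|^2 .$$

\begin{lemma}\label{apriori}
Let $R$ be large enough. Let $\psi\in D(H)$ and $((H-z)\psi)_n=0$ for $|n|\ge R$. Then for all $S\ge1$,
\begin{equation}\label{lap}
\sum_{|n|\ge R}\frac{|u_n|^2}{(1+\sqrt{|n|}/S)^2}\le C_R\Bigl(T^2+S\epsilon\sum_{|n|\ge R}\|\psi_n\|^2\Bigr).
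\end{equation}
\end{lemma}
{\it Proof}: apply Lemma \ref{mult}(b) on each $j$-line to $u^j$, replaced by zero for $|n|<R$, and sum over all lines and all $j$. The summability hypothesis, and finiteness of the left-hand side, follow from (\ref{cell}). The truncation contributes at most $C_RT^2$. The terms $k$ contribute at most $CS\epsilon\sum_{|n|\ge R}|u_n|^2/\sqrt{|n|}$, which is estimated by (\ref{cell}). The terms $g$ contribute $C\sum_{|n|\ge R}|n|e^{-2c\ell\sqrt{|n|}}|u_n|^2$. For large $R$ this is absorbed by the left-hand side, uniformly in $S\geq1$. $\Box$

\begin{lemma}\label{limit}
Consider a sequence of pairs $(\psi,z)$ as in Lemma \ref{apriori}, with $R$ fixed. The space $X$ may vary, with $\ell$ bounded below. Suppose that $z\to E\in\RM$, that $T$ is bounded, and that $\epsilon\sum_{|n|\ge R}\|\psi_n\|^2\to0$. Then along a subsequence every $u_n$ converges, and the limit vanishes for all large $|n|$.
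\end{lemma}
{\it Proof}: (\ref{lap}) with $S=1$ provides the subsequence. The limit $u$ satisfies (\ref{lap}) for every $S$, without the last term. Letting $S\to\infty$ gives $\sum|u_n|^2<\infty$. On high levels the limit also satisfies (\ref{rec}) with $z=E$.

Let $w(n)=\prod_jw_{n_j}$. On a $j$-line this is a constant multiple of $w_{n_j}$. Apply Lemma \ref{mult}(a) to $u^j$, replaced by zero for $|n|<R'$, and sum:
$$
\sum_{|n|\ge R'}w(n)^2|u_n|^2\le C\sum_{|n|\ge R'}|n|e^{-c\sqrt{|n|}}w(n)^2|u_n|^2+C'L^{2R'} .
$$
The last term comes from the truncation, which affects only $|n|=R'-1$ and $|n|=R'$. The constant $C$ is independent of $L$ and $R'$, and $C'$ is independent of $L$. The sums are finite because $w$ is bounded. For a large fixed $R'$ the sum on the right is absorbed. Since $w(n)\asymp L^{|n|}$, letting $L\to\infty$ gives $u_n=0$ for $|n|>R'$. $\Box$

\subsection{Proof of Proposition \ref{spec}.}\label{nspec}
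(ii) Let $H\psi=E\psi$ and $\psi\neq0$. Lemma \ref{limit}, applied to a constant sequence, gives $u_n=0$ for large $|n|$. Hence $\psi_n=0$ for large $|n|$. Let $e^*$ be the largest $e_n$ with $\psi_n\ne0$. If $e_n=e^*$, then (\ref{match}) at level $n+1_j$ gives $u_n^j=0$ for every $j$. So such a nonzero $\psi_n$ vanishes on any unbounded cell, and it is a Dirichlet eigenfunction on some bounded cell. Thus $E-e^*\in\Lambda$, and in particular $e^*<E$.

(i) Let $E\notin{\cal E}$, and let $\zeta$ have finitely many levels and compact support in $x$. Put $\psi=(H-E-i\epsilon)^{-1}\zeta$, and choose $R$ large enough to exceed the levels of $\zeta$. On each cell, $\psi_n$ is determined by $\zeta_n$ and $u_n$. Since $E\notin\cal E$, this dependence is continuous down to $\epsilon=0$ in local $H^2$ norms. (On a half-line ending at $O_j$, the homogeneous part is $u_n^je^{-d|x-O_j|}$.) Therefore
$$
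\epsilon\|\psi\|^2=\im(\zeta,\psi)\le C(1+T).
$$
Suppose that $\im(\zeta,\psi)\to\infty$ along a sequence $\epsilon\downarrow0$. Then $T\to\infty$, and $\psi/T$ satisfies the hypotheses of Lemma \ref{limit}. Its levelwise limit is nonzero and has finitely many levels. It solves the homogeneous cell equations and (\ref{match}) at energy $E$. The argument in (ii) applies to it and gives $E\in\cal E$, a contradiction.

So $\im(\zeta,(H-E-i\epsilon)^{-1}\zeta)$ stays bounded as $\epsilon\downarrow0$, for each $E\notin\cal E$. By de la Vall\'ee Poussin's theorem, the singular part of a measure is carried by the points where this quantity tends to infinity. The singular part of the spectral measure of $\zeta$ is thus carried by the countable set $\cal E$. Such vectors $\zeta$ are dense, and (i) follows.

(iii) Take $\psi$ and $e^*$ as in (ii), so that $E=e^*+\lambda'$ with $\lambda'\in\Lambda$. Let $\psi^<$ be the part of $\psi$ on the levels with $e_n<e^*$, and let $H^<$ be the compression of $H$ to these levels. Since $u_n=0$ for $e_n\ge e^*$, one has $H^<\psi^<=E\psi^<$.

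By hypothesis, $E$ is not an eigenvalue of $H^<$ at $\tau=0$. The interaction in $H^<$ has finite rank and is linear in $\tau$. So $E$ can be an eigenvalue only if $\det(1+\tau B)=0$, for a fixed finite matrix $B$. This excludes finitely many $\tau$ for each of the countably many pairs $(e^*,\lambda')$. For all other $\tau$, $\psi^<=0$. Then all $u_n$ vanish, and so do all the jumps in (\ref{match}). Hence $\psi\in\HH_0$. $\Box$

\subsection{Proof of Proposition \ref{asy}.}\label{nasy}
{\it Existence.} Fix $j$, drop it from the parameters, and put $O_j=0$. Since $\int_\RM\alpha re^{-2\alpha r|x|}dx=1$, one has $\|U_j(t)\|\le1$ and $\|U_j(t)f\|\to\|f\|$. It suffices to treat $f=f_0(r)\Omega_{n'}(q')$, with $f_0\in C_c^\infty(0,\infty)$. The factor $\Omega_{n'}$ evolves by a phase and is omitted. Let
$$
A_0(x,r)=\sqrt{\alpha r}\,e^{-\alpha r|x|}f_0(r),\qquad A_t(x,r)=A_0(e^{\kappa t}x,e^{-\kappa t}r),\qquad \Psi_t=\chi\,e^{i\kappa(r^2-x^2)/2}A_t .
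$$
Then $\Psi_t=e^{-i\kappa x^2/2}U_j(t)f$, so $\|\Psi_t-U_j(t)f\|\to0$. Moreover $\frac12[\partial_x\Psi_t]=-\alpha r\Psi_t$ at $x=0$, so $\Psi_t\in D(H)$. Away from $x=0$,
$$
\partial_x^2A_t=\alpha^2r^2A_t,\qquad \partial_tA_t+\kappa(r\partial_r-x\partial_x)A_t=0 .
$$
Using $\alpha^2=\kappa^2+\omega^2$ one finds
$$
(i\partial_t-H)\Psi_t=\tfrac12\chi\,e^{i\kappa(r^2-x^2)/2}\bigl(\partial_r^2-\kappa^2x^2\bigr)A_t+\text{terms containing }\chi'\text{ or }\chi'' .
$$
The change of variables in $A_t$ preserves area, so the first term has norm $O(e^{-2\kappa t})$. The other terms are $O(\exp(-ce^{\kappa t}))$. Hence $\frac d{dt}e^{iHt}\Psi_t$ is integrable on $t\geq0$, and $W_j$ exists and is isometric.

The ranges are orthogonal because the $\chi_j$ have disjoint supports. Next, $U_j(t+t')=U_j(t)V_j(t')$, where
$$(V_j(t)f)(r,q')=e^{-\kappa_jt/2}(e^{-itK_j'}f)(e^{-\kappa_jt}r,q').$$
It follows that $e^{-iHt}W_j=W_jV_j(t)$. In the variable $\ln r$ the dilations are translations. So the range of $W_j$ reduces $H$ and lies in $\HH_{ac}$.

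{\it Completeness for $N=1$.} By (\ref{cell}) there is $\eta\in\HH$ such that $(\eta,\zeta)$ is the value at $O_1$ of the level $0$ component of $(H-i)^{-1}\zeta$. Let $\zeta\in\HH_{ac}$ be orthogonal to the cyclic subspace of $\eta$, and put $\psi(z)=(H-z)^{-1}\zeta$. Then
$$u_0(z)=(\eta,\zeta+(z-i)\psi(z))=0\qquad\text{for all nonreal }z .$$
Suppose that $u_0(z),\dots,u_n(z)$ extend to meromorphic functions on $\CM$. Then so does $\psi_n(z)$, which solves Dirichlet problems on the cells. By (\ref{match}), so does $u_{n+1}(z)$. By induction, $(\zeta',\psi(z))$ is meromorphic on $\CM$ for every $\zeta'$ with finitely many levels. The spectral measure of the pair $\zeta',\zeta$ is therefore discrete. It is also {\it ac}, so it vanishes, and $\zeta=0$.

Thus $H$ restricted to $\HH_{ac}$ is cyclic. It is equivalent to multiplication by $E$ in $L^2(Z)$ for some $Z\subset\RM$, and its reducing subspaces are the spaces $L^2(Z')$ with $Z'\subset Z$. On the range of $W_1$ it is equivalent to multiplication by $E$ in $L^2(\RM)$. Hence the corresponding $Z'$ has full measure, and that range is all of $\HH_{ac}$.

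{\it Completeness for general $N$.} Pearson's theorem (\cite{RS}, Theorem XI.7) states the following. If $H',H$ are self-adjoint, $J$ is bounded, and $H'J-JH$ is trace class, then $e^{iH't}Je^{-iHt}$ converges strongly on the {\it ac} subspace of $H$ as $t\to+\infty$. By intertwining, the limits lie in the {\it ac} subspace of $H'$.

Let $H_j$ be $H$ with all couplings but the $j$-th set to zero. Let $\psi=P\psi\in\HH_{ac}$, with $P$ as in Lemma \ref{trace}. The operator $J=\chi_jP$ maps into $D(H_j)$, and
$$H_jJ-JH=(-\partial_x\chi_j'+\tfrac12\chi_j'')P$$
is trace class by Lemma \ref{trace}. So $\chi_j\psi(t)-e^{-iH_jt}\psi^{(j)}\to0$ for some $\psi^{(j)}$ in the {\it ac} subspace of $H_j$. Now $H_j$ is the sum of a one-oscillator Hamiltonian and of $K_j'$, which acts on the other variables and has discrete spectrum. By the case $N=1$, $e^{-iH_jt}\psi^{(j)}-U_j(t)f_j\to0$ for some $f_j$.

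Finally $(1-\sum_j\chi_j)P$ is compact, so $(1-\sum_j\chi_j)\psi(t)\to0$. Hence $\psi=\sum_jW_jf_j$. Such $\psi$ are dense in $\HH_{ac}$, which equals $\HH_{pp}^\perp$ by Proposition \ref{spec}. $\Box$

\subsection{Proof of Corollary \ref{law}.}\label{nlaw}
Let $(B_t,B)$ be either $(e^{-\kappa_jt}q_j,\,-r)$ or $(e^{-2\kappa_jt}h_j,\,\frac12\alpha_j^2r^2)$. Let $f$ be a finite sum of products $f_0(r)\Omega_{n'}(q')$ as in Note \ref{nasy}. In (\ref{U}), an $r$-derivative of the phase gives a factor $i\kappa_jr$, while an $r$-derivative of the amplitude costs $O(e^{-\kappa_jt})$ in norm. Since $\kappa_j^2+\omega_j^2=\alpha_j^2$,
$$
B_tU_j(t)f-U_j(t)Bf\to0,\qquad B_tU_k(t)f\to0\quad(k\ne j).
$$
Also $B_t\phi\to0$ for every eigenfunction $\phi$, because $\phi$ has finitely many levels. The above set of functions $f$ is dense and is invariant under $(B-z)^{-1}$. By (\ref{main}), for nonreal $z$,
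$$
\langle(B_t-z)^{-1}\rangle_t\to(f_j,(B-z)^{-1}f_j)-(1-\gamma_j)/z .
$$
Convergence of Stieltjes transforms gives the weak convergence. Then (\ref{fatou}) follows from Fatou's lemma. $\Box$

\subsection{Proof of Proposition \ref{mean}.}\label{nmean}
Let $Q=D(H_0^{1/2})$ and ${\cal D}=D(H)\cap D(K^{1/2})$. The quadratic form
$$
{\mathfrak q}[\eta]=\|H_0^{1/2}\eta\|^2+\sum_j\alpha_j\int q_j|\eta(O_j,q)|^2dq
$$
is bounded on $Q$. By (\ref{cell}), ${\cal D}\subset Q$, and $(\eta,H\psi)={\mathfrak q}(\eta,\psi)$ for $\eta\in Q$ and $\psi\in\cal D$. The set $\cal D$ is dense in $Q$. Indeed, a smooth vector with finitely many levels can be made to satisfy (\ref{match}) by adding finitely many functions that vanish at all $O_j$, have prescribed derivative jumps, and have arbitrarily small $H^1$ norm.

{\it Invariance of $\cal D$.} Let $\psi\in\cal D$ and $F(e)=\min(e,R)$, with $R\geq1$. Formula (\ref{green}) for $F-R$, together with (\ref{cell}), gives
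$$
\Bigl|\frac d{dt}\langle F(K)\rangle_t\Bigr|\le C\bigl(\langle F(K)\rangle_t+\|H\psi\|^2\bigr)
$$
with $C$ independent of $R$. So $\psi(t)\in\cal D$, with locally bounded $Q$-norm. For bounded Lipschitz $G(q)$ one then has
\begin{equation}\label{ehr}
\frac d{dt}\langle G\rangle_t=2\im{\mathfrak q}(G\psi(t),\psi(t))=\im\int\overline{\psi(t)}\;\nabla G\cdot\nabla_q\psi(t).
\end{equation}
By truncation, the equality of the outer terms extends to $G$ with $|\nabla G|\le C(1+|q|)$.

{\it Upper bound.} On the line, $\frac12\|f'\|^2+c|f(0)|^2\ge-\frac12c^2\|f\|^2$ for real $c$. Localizing with a fixed partition of unity in $x$ gives, for $\eta\in Q$,
\begin{equation}\label{energy}
\|\nabla_q\eta\|^2\le2{\mathfrak q}[\eta]+C\|\eta\|^2+\sum_j\kappa_j^2\|q_j\eta\|^2 .
\end{equation}
Let $\varrho(t)=\||q|\psi(t)\|$. Since ${\mathfrak q}[\psi(t)]$ is conserved, (\ref{ehr}) and (\ref{energy}) yield $\dot\varrho\le\kappa\varrho+C\|H_0^{1/2}\psi\|$. Hence $\varrho(t)\le Ce^{\kappa t}\|H_0^{1/2}\psi\|$. Again by (\ref{energy}),
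\begin{equation}\label{Kup}
\langle K\rangle_t\le\tfrac12\sum_j\alpha_j^2\langle q_j^2\rangle_t+C\|H_0^{1/2}\psi\|^2 .
\end{equation}
This proves the upper bound on $\cal D$, and by density on $Q$.

{\it Uniform integrability.} Let $\psi\in\cal D$ and $y=e^{-\kappa t}|q|$. Take a smooth $g(y)\in[0,1]$ that equals $0$ for $y\le R$ and $1$ for $y\ge R+1$, with $|g'|\le2$. Put $G(y)=\int_0^yy'g(y')^2dy'$ and $\eta=g(y)\psi(t)$. By (\ref{ehr}), with the explicit time dependence of $G$ included,
$$
\frac d{dt}\langle G\rangle_t=-\kappa\|y\eta\|^2+e^{-\kappa t}\im\int y\,\bar\eta\;\frac q{|q|}\cdot\nabla_q\eta .
$$
Moreover
$${\mathfrak q}[\eta]=\re(g^2\psi(t),H\psi(t))+\tfrac12\|(\nabla_qg)\psi(t)\|^2\le C_\psi,$$
uniformly in $R$ and $t\ge0$. So (\ref{energy}) gives $\|\nabla_q\eta\|\le\kappa e^{\kappa t}\|y\eta\|+C_\psi$. The terms $\kappa\|y\eta\|^2$ cancel, and $\|y\eta\|$ is bounded. Thus $\frac d{dt}\langle G\rangle_t\le C_\psi e^{-\kappa t}$, and
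$$
\limsup_{t\to\infty}\langle G\rangle_t\le\langle G\rangle_{t_0}+C_\psi e^{-\kappa t_0} .
$$
The right-hand side tends to zero when $R\to\infty$ and then $t_0\to\infty$. Since $G\ge y^2/4$ for $y\ge2R+2$, the variable $y^2$ is uniformly integrable as $t\to\infty$.

{\it Conclusion.} By Corollary \ref{law}, $e^{-2\kappa t}\langle q_j^2\rangle_t$ now tends to $\int r^2\nu_j(dr)$ if $\kappa_j=\kappa$, and to $0$ otherwise. So the upper bound (\ref{Kup}) matches the sum of the lower bounds (\ref{fatou}) over the $j$ with $\kappa_j=\kappa$. This proves (\ref{meanlim}) on $\cal D$. The seminorms $e^{-\kappa t}\|h_j^{1/2}\psi(t)\|$ are uniformly bounded on $Q$. By (\ref{fatou}), so is $\|rW_j^*\psi\|$ when $\kappa_j=\kappa$. Hence (\ref{meanlim}) extends to $Q$. $\Box$

\subsection{Proof of Proposition \ref{born} and Corollary \ref{ideal}.}\label{nborn}
Let $J_j$ be the arc joining the midpoints of the two cells adjacent to $O_j$. For $\xi$ in a bounded subset of the open upper half-plane, put
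$$
\psi=(H-e_0-\xi)^{-1}(\varphi\otimes\Omega_0),\qquad \Phi_j=\im\xi\sum_{n\ne0}\|\psi_n\|^2_{L^2(J_j)},\qquad \Phi=\sum_j\Phi_j .
$$

\begin{lemma}\label{absorb}
There is a number $\Upsilon$, depending on $s,\xi,\varphi$ but not on $j$, with $0<c\le-\im\Upsilon\le|\Upsilon|\le C$, such that as $s\to\infty$, uniformly in $\xi$,
$$
\tfrac12[\psi_0'](O_j)=s\bigl(\Upsilon u_0^j+o(|u_0|)\bigr),\qquad \Phi_j=s\bigl(-\im\Upsilon\,|u_0^j|^2+o(|u_0|^2)\bigr).
$$
\end{lemma}
{\it Proof}: dilate $x$ and $q$ by $s$, keeping the values $u_n^j$. The parameters become $\alpha,\omega$, the cell lengths are multiplied by $s$, and $\xi$ becomes $\xi/s^2$. The jumps and the $\Phi_j$ are divided by $s$. It is enough to prove the claim in these units, without the factors $s$. Put $b=\alpha/\sqrt{2\omega}$. For large $s$, (\ref{rec}) holds at every $n\ne0$, with $|g_n^j|\le Ce^{-cs\sqrt{|n|}}|u_n|$. Fix $R$ as in Lemma \ref{apriori}.

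First, $T^2\le C\Phi$ for large $s$. Otherwise there is a sequence with $s\to\infty$ along which, after normalization, $T=1$ and $\Phi\to0$. Lemma \ref{limit} gives a nonzero limit with finitely many levels. It satisfies (\ref{rec}) with $g=0$ at all $n\ne0$. Choose $u_n^j\ne0$ with $n_j$ maximal on its $j$-line. The equation at level $n+1_j$ then gives $u_n^j=0$, a contradiction.

Green's formula on the levels $n\ne0$, justified as in Note \ref{nprel}, gives
$$\Phi=-b\sum_j\im\bigl(\overline{u_0^j}\,u^j_{1_j}\bigr)\le C|u_0|T .$$
Together with $|u_0|^2\le T^2\le C\Phi$ and (\ref{lap}) for $S=1$, this yields
\begin{equation}\label{size}
\Phi\asymp|u_0|^2,\qquad \sum_n\frac{|u_n|^2}{1+|n|}\le C|u_0|^2 .
\end{equation}
At the ends of $J_j$, $|\psi_n|+|\psi_n'|\le Ce^{-cs\sqrt{|n|}}|u_n|$ for $n\ne0$. Green's formula on $J_j$ therefore gives
\begin{equation}\label{flux}
\Phi_j=-b\,\im\bigl(\overline{u_0^j}\,u^j_{1_j}\bigr)+o(|u_0|^2).
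\end{equation}

If $u_0=0$, the lemma holds with $\Upsilon=-i$. Otherwise choose $k$ with $|u_0^k|$ maximal, normalize so that $u_0^k=1$, and set $\Upsilon=b\,u^k_{1_k}$. This is bounded, by (\ref{size}). For any $j$ consider
$$y_m=u^j_{m1_j}-u_0^j\,u^k_{m1_k}.$$
Then $y_0=0$. With $\xi'=\xi/(s^2\omega)$ and $\theta=\omega/\alpha$, for $m\ge1$,
$$
\sqrt{m+1}\,y_{m+1}+\sqrt m\,y_{m-1}+2\theta\sqrt{m-\xi'}\;y_m=g_m .
$$
By (\ref{size}), $\sum|y_m|^2/(1+m)$ is bounded and $\sum m^2|g_m|^2\to0$. By (\ref{cell}), $\sum_{m\geq1}|y_m|^2/\sqrt m<\infty$ for each $s$. Multiply the recurrence by $\bar y_m$, sum, and take imaginary parts. The boundary term vanishes along a subsequence of $m$, and so
$$
\im\xi'\sum_{m\ge1}\frac{|y_m|^2}{\sqrt m}\le C\sum|g_m||y_m|\to0 .
$$
Now argue as in Lemma \ref{limit}, on a single line. By Lemma \ref{mult}(b), any termwise limit of $y$ is square summable. By Lemma \ref{mult}(a), it has finite support. By the recurrence, it vanishes. Hence $y_1\to0$ uniformly in $\xi$, that is,
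$$b\,u^j_{1_j}=\Upsilon u_0^j+o(|u_0|).$$
The two formulae follow from (\ref{match}) and (\ref{flux}). Summing the second over $j$ and using (\ref{size}) gives $-\im\Upsilon\ge c$. $\Box$

{\it A single cell mode.} Return to the original units. Let $\varphi$ be a normalized Dirichlet eigenfunction of one cell, extended by zero, with eigenvalue $\lambda$. By incommensurability, $\lambda$ is a simple eigenvalue of the direct sum $H_D$ of the Dirichlet operators of the cells. Choose $\eta>0$ so that the disc $|\xi-\lambda|\le2\eta$ contains no other point of $\Lambda$, and take $\xi$ in its upper half.

Let $v$ be the continuous function, linear on each cell, with $v(O_j)=u_0^j$. Then $(H_D-\xi)(\psi_0-v)=\varphi+\xi v$. With $B=(\varphi,\psi_0)$ it follows that
$$
\psi_0=B\varphi+O(|u_0|)\ \text{ in $H^2$ of each cell},\qquad (\lambda-\xi)B=1+O(|u_0|).
$$
Lemma \ref{absorb} now gives
$$
u_0^j=\frac{B\,[\varphi'](O_j)}{2s\Upsilon}+o(|u_0|).
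$$
The jump $[\varphi'](O_j)$ has the same nonzero modulus at the two ends of the cell, and it vanishes at the other points. Therefore, uniformly in $\xi$,
\begin{equation}\label{share}
\Phi_j=\bigl(\tfrac12+o(1)\bigr)\Phi\ \text{ at either end of the cell},\qquad \bigl(\lambda-\xi+O(s^{-1})\bigr)B=1 .
\end{equation}

Let $\mu_s$ be the spectral measure of $H-e_0$ in the state $\Psi=\varphi\otimes\Omega_0$. Its Stieltjes transform is $B$. Taking $\xi=\lambda+i\eta$ in (\ref{share}) gives
$$\int\frac{\eta^2}{(E-\lambda)^2+\eta^2}\,\mu_s(dE)\to1,$$
so $\mu_s\to\delta_\lambda$ weakly. By Proposition \ref{spec}(ii), an eigenfunction with energy below $e_0+s^2\omega$ occupies level $0$ only. By (\ref{match}) it then lies in $\HH_0$, which here is $\{0\}$. Hence $p=\|P_{pp}\Psi\|\to0$ as $s\to\infty$.

For any bounded operator $G$, Plancherel's theorem gives
$$
2\epsilon\int_0^\infty e^{-2\epsilon t}\|G\Psi(t)\|^2dt=\frac\epsilon\pi\int_\RM\|G(H-e_0-E-i\epsilon)^{-1}\Psi\|^2dE .
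$$
If $G$ is the indicator of $J_j$, then $\limsup_t\|G\Psi(t)\|\le\sqrt{\gamma_j}+p$ by (\ref{main}). If $G$ is the projection on level $0$, then $G(H-i)^{-1}$ is compact by (\ref{cell}), so $\limsup_t\|G\Psi(t)\|\le p$. Let $\Delta=(\lambda-\eta,\lambda+\eta)$ and $\xi=E+i\epsilon$. For either end $O_j$ of the cell, (\ref{share}) then gives
$$
(\sqrt{\gamma_j}+p)^2\ \ge\ \limsup_{\epsilon\downarrow0}\frac1\pi\int_\Delta\Phi_j\,dE\ \ge\ \bigl(\tfrac12-o(1)\bigr)\bigl(\mu_s(\Delta)-p^2\bigr).
$$
The right-hand side tends to $\frac12$ as $s\to\infty$. Since $\sum_j\gamma_j\le1$, the weights at the two ends tend to $\frac12$ and all others tend to $0$. This is (\ref{half}) for a cell mode.

{\it General states.} The weight $\gamma_j$ is the quadratic form of the projection $W_jW_j^*$, which commutes with $H$. Distinct cell modes have spectral measures that concentrate at distinct points, so their cross terms tend to zero. This proves (\ref{half}) for finite combinations of cell modes. These are dense, and
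$$\sum_j|\gamma_j(\psi)-\gamma_j(\psi')|\le2\|\psi-\psi'\|$$
for unit vectors. So (\ref{half}) holds for all $\varphi$.

For Corollary \ref{ideal}, fix a dense sequence of unit vectors in $L^2(X)$. For the $k$-th array choose $s$ so that the errors in (\ref{half}), summed over $j$, are below $1/k$ for the first $k$ vectors. The measures with weights given by the right-hand side of (\ref{half}) converge weakly to $|\varphi|^2dx$ as the mesh tends to zero. The last displayed inequality extends the conclusion to every $\varphi$. $\Box$

\end{document}
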